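\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\C}{\mathbb{C}}

\title{On Finiteness and Continua of Stationary Configurations\\ of Point Vortices of One Sign}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the finiteness problem for planar point vortices without any genericity assumption. For every $N$ and all positive vorticities, there are finitely many relative equilibria with a rotational symmetry of order $m\ge2$, provided that $N\le 2m^2+1$. For identical vortices it suffices that $N\le 4m^2-m+1$. In the opposite direction, finiteness can fail for vortices of one sign: four identical vortices in a linear flow with elliptic streamlines of axis ratio $\sqrt2$ have a closed curve of equilibria. We also find a closed, collision-free curve of relative equilibria of nine free vortices, one of which is negative. Finiteness for arbitrary positive vorticities without symmetry remains open.
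\end{abstract}

\section{Introduction}

Point vortices with positions $z_1,\dots,z_N\in\C$ and nonzero real vorticities $\Gamma_1,\dots,\Gamma_N$ move according to
\begin{equation}\label{eq:motion}
\dot z_j=\ii V_j,\qquad V_j=\sum_{l\ne j}\Gamma_l\,\frac{z_j-z_l}{|z_j-z_l|^2}.
\end{equation}
A configuration that keeps its shape is called \emph{stationary} \cite{ON87}. For vorticities of one sign, the only stationary configurations are the relative equilibria, which rotate rigidly. The vortex counterpart of Smale's sixth problem \cite{Smale} asks whether they are finite in number, up to similarity, for every $N$ and all positive vorticities.

The answer is yes for $N=4$ by Hampton and Moeckel \cite{HM} and Yu \cite{Yu}, and for $N=5$ by Yu and Zhu \cite{YZ}. The last two papers adapt the singular sequence method of Albouy and Kaloshin \cite{AK}. For arbitrary $N$, Xue \cite{Xue} recently proved finiteness outside a finite union of quadrics in the vorticity space. These quadrics contain the vector of identical vorticities, which is the case of most physical interest. Roberts \cite{Rob99} showed that some hypothesis is needed: the vorticities $(2,2,2,2,-1)$ admit a continuum of centered rhombi, which ends in triple collisions.

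Many of the classical vortex crystals consist of concentric regular polygons, called \emph{rings} \cite{Aref}. Two rings are treated in \cite{CLP}. Aref and van Buren \cite{AvB} determined the triple rings of identical vortices, and O'Neil \cite{ON07} studied the finiteness of triple rings of unequal strengths. Our first result allows an unbounded number of rings and excludes no positive vorticities.

\begin{theorem}\label{thm:main}
Let $m\ge2$. Consider $k$ concentric regular $m$-gons, the $j$-th of which carries a vorticity $\Gamma_j>0$ at each vertex, with or without a positive vortex at the center. Assume that
\begin{enumerate}
\item $k\le 2m$; or
\item $(4m-1)\Gamma_j\ge \Gamma_1+\dots+\Gamma_k$ for $j=1,\dots,k$.
\end{enumerate}
Then there are finitely many relative equilibria of this form, up to similarity. Their number is at most $(mk)^{2k}$.
\end{theorem}

The radii and the relative angles of the rings are unrestricted. Since $N=mk$ or $N=mk+1$, and the vortices can be distributed among the rings in only finitely many ways, we obtain the following.

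\begin{corollary}
For any $N$ vorticities of one sign, there are finitely many stationary configurations with a rotational symmetry of order $m\ge2$ such that $N\le 2m^2+1$. If the vorticities are equal, it is enough that $N\le 4m^2-m+1$.
\end{corollary}

For vorticities of both signs we have a version of \cite[Theorem 1.3]{YZ}. See Definition \ref{def:L} for $L_J$.

\begin{theorem}\label{thm:signed}
Let the vorticities of the rings and of the central vortex, if present, be nonzero real numbers. Assume that $L_J\ne0$ for every set $J$ of at least two vortices. If $k\le m+1$, the conclusion of Theorem \ref{thm:main} holds.
\end{theorem}

Our other two results are examples. Place the vortices in a steady incompressible linear flow:
\begin{equation}\label{eq:linear}
\dot z_j=\ii\bigl(V_j-\lambda_1x_j-\ii\lambda_2y_j\bigr),\qquad z_j=x_j+\ii y_j .
\end{equation}
For $\lambda_1=\lambda_2\neq0$, the equilibria of \eqref{eq:linear} are the relative equilibria of \eqref{eq:motion}. In general, they are the critical points of the logarithmic energy in an anisotropic harmonic trap.

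\begin{theorem}\label{thm:four}
If $\lambda_2=2\lambda_1>0$, four identical positive vortices have a closed curve of collision-free equilibria of \eqref{eq:linear}, along which the shape varies. Thus there are infinitely many pairwise non-similar equilibria.
\end{theorem}

We know of no earlier continuum of this kind for vortices of one sign. It shows that a proof of the finiteness conjecture must use the isotropy of the rotation, and not only the positivity of the vorticities.

Relative equilibria of positive vortices stay away from collisions \cite{Rob18}. In view of Roberts' rhombi, one might therefore hope to prove finiteness by showing that every continuum of free vortices approaches a collision. That statement is false for general vorticities.

\begin{theorem}\label{thm:nine}
The vorticities $(2,2,2,2,2,2,2,2,-1)$ admit a closed curve of collision-free relative equilibria of \eqref{eq:motion}, along which the shape varies. It passes through the centered regular octagon and through a centered pair of aligned squares.
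\end{theorem}

These results fall short of the finiteness conjecture itself. Theorems \ref{thm:main} and \ref{thm:signed} concern symmetric configurations only, and do not exclude a non-symmetric continuum through a symmetric configuration. Theorem \ref{thm:four} needs a strain, and Theorem \ref{thm:nine} needs a negative vortex.

The finiteness proofs follow \cite{AK,Yu,YZ} in studying how a complex curve of solutions degenerates, but they do not list diagrams. We cut each degeneration into finitely many \emph{levels}, each described by two partitions of the vortices, and count the levels over the whole curve. One of our rules for levels refines the residue relation of \cite{Xue}, and is related to the depth balances of Liu and Liu \cite{LL} for the Newtonian problem. The idea of finding a linear form in the vanishing orders that is positive at every end of the curve is used for six bodies in \cite{Six}.

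Section \ref{sec:not} fixes the notation, and Section \ref{sec:ex} contains the two examples. Section \ref{sec:rules} introduces levels and their rules. Section \ref{sec:con} derives the constraints imposed by symmetry, and Section \ref{sec:proof} completes the finiteness proofs.

\section{Basic notations}\label{sec:not}

\begin{definition}\label{def:L}
For a set $J$ of vortices, put
\[
\Gamma_J=\sum_{j\in J}\Gamma_j,\qquad L_J=\sum_{j<l,\ j,l\in J}\Gamma_j\Gamma_l .
\]
When $J$ consists of all the vortices we write $\Gamma$ and $L$. For vectors $\xi,\eta$ with $N$ entries, put $\langle\xi,\eta\rangle=\sum_{j=1}^N\Gamma_j\xi_j\eta_j$.
\end{definition}

A collision-free configuration is a \emph{relative equilibrium} if $V_j=\lambda(z_j-c)$ for all $j$, with $\lambda\in\mathbb R\setminus\{0\}$ and $c\in\C$. We count labeled configurations up to the maps $z\mapsto c_1z+c_2$, $c_1\neq0$.

Move $c$ to the origin and put $w_j=\lambda\overline{z}_j$. Then
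\begin{equation}\label{eq:ext}
w_j=\sum_{l\ne j}\frac{\Gamma_l}{z_j-z_l},\qquad z_j=\sum_{l\ne j}\frac{\Gamma_l}{w_j-w_l},\qquad 1\le j\le N .
\end{equation}
As in \cite{Yu,YZ}, we regard $z$ and $w$ as independent complex unknowns. Grouping the terms in pairs gives, for every vector $\xi$,
\begin{equation}\label{eq:weak}
\langle \xi,w\rangle=\sum_{j<l}\Gamma_j\Gamma_l\frac{\xi_j-\xi_l}{z_j-z_l},\qquad
\langle z,\xi\rangle=\sum_{j<l}\Gamma_j\Gamma_l\frac{\xi_j-\xi_l}{w_j-w_l}.
\end{equation}
In particular $\langle z,w\rangle=L$.

Now fix $m\ge2$ and $\omega=e^{2\pi\ii/m}$. Number the vortices so that vortex $j$ lies on ring $j$ for $1\le j\le k$. Let $\Gamma_0$ be the central vorticity, with $\Gamma_0=0$ if there is no central vortex.

\begin{definition}
Let $\mathcal X$ be the set of solutions of \eqref{eq:ext} with the following properties.
\begin{itemize}
\item The $N$ coordinates of $z$ are distinct, the $N$ coordinates of $w$ are distinct, and $z_1=1$.
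\item The vortices of ring $j$ have coordinates $(\omega^sz_j,\omega^{-s}w_j)$, $0\le s<m$.
\item The central vortex, if present, has coordinates $(0,0)$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:reduce}
If $\mathcal X$ is finite, there are at most $(mk)^{2k}$ relative equilibria made of the given rings and central vortex.
\end{lemma}

\begin{proof}
By symmetry, the $V_j$ sum to zero over a ring. Hence the center of rotation is the center of the rings. Each similarity class has one representative with this center at $0$ and $z_1=1$, and so the classes inject into $\mathcal X$.

On $\mathcal X$ the system \eqref{eq:ext} reduces to
\[
z_jw_j=\Gamma_0+\frac{m-1}{2}\Gamma_j+m\sum_{l\le k,\ l\ne j}\frac{\Gamma_l\,z_j^m}{z_j^m-z_l^m},\qquad 1\le j\le k,
\]
together with the equations obtained by exchanging $z$ and $w$. Clearing denominators gives $2k$ polynomials of degree at most $m(k-1)+2\le mk$. The set $\mathcal X$ is Zariski open in their common zero set. If $\mathcal X$ is finite, its points are therefore irreducible components of that set. By B\'ezout's inequality, the number of components is at most the product of the degrees; see, for instance, \cite{Xue}.
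\end{proof}

\section{Two closed curves of stationary configurations}\label{sec:ex}

Both examples are motions of classical linkages. The first is Hart's antiparallelogram \cite{Hart}, and the second is a special case of Dixon's mechanism of two rectangles \cite{Dixon}.

\subsection{Four identical vortices in a linear flow}

\begin{proof}[Proof of Theorem \ref{thm:four}]
After rescaling, we may assume that all vorticities equal $1$ and that $\lambda_1=\sqrt3/2$. Put
\[
z_1=s+\ii h,\qquad z_2=-s+\ii h,\qquad z_3=s^{-1}-\ii h,\qquad z_4=-s^{-1}-\ii h,
\]
where $s>0$ and $h\in\mathbb R$ satisfy
\begin{equation}\label{eq:hart}
s^2+s^{-2}+4h^2=2\sqrt3 .
\end{equation}
The left side is a strictly convex proper function of $(\log s,h)$ with minimum $2$. So \eqref{eq:hart} defines a smooth closed curve. On this curve,
\[
|z_1-z_3|^2=|z_2-z_4|^2=2\sqrt3-2,\qquad |z_1-z_4|^2=|z_2-z_3|^2=2\sqrt3+2 .
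\]
Hence there are no collisions. The shape varies because $|z_1-z_2|=2s$ does.

The reciprocals of $2\sqrt3-2$ and $2\sqrt3+2$ have sum $\sqrt3/2$ and difference $1/2$. Therefore
\[
V_1=\frac1{2s}+\frac{s-s^{-1}+2\ii h}{2\sqrt3-2}+\frac{s+s^{-1}+2\ii h}{2\sqrt3+2}
=\frac1{2s}+\frac{\sqrt3}{2}(s+2\ii h)-\frac1{2s}
=\frac{\sqrt3}{2}(x_1+2\ii y_1).
\]
The computation is also valid for $s<0$. The substitutions $(s,h)\mapsto(-s,h)$ and $(s,h)\mapsto(s^{-1},-h)$ preserve \eqref{eq:hart} and permute the four vortices transitively. Thus $V_j=\lambda_1(x_j+2\ii y_j)$ for every $j$.
\end{proof}

The curve consists of isosceles trapezoids. It passes through a rectangle at $s=1$ and through a collinear configuration at $h=0$.

\subsection{Nine free vortices}

\begin{proof}[Proof of Theorem \ref{thm:nine}]
Put the negative vortex at $0$, and the other eight at
\[
\pm\cos\psi\; e^{\pm\ii\vartheta},\qquad \pm\,\ii\sin\psi\; e^{\pm\ii\vartheta},
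\]
with independent signs. Here $0<\psi,\vartheta<\pi/2$ and
\begin{equation}\label{eq:dixon}
\sin2\psi\,\sin2\vartheta=1/\sqrt2 .
\end{equation}
The function $\log\sin2\psi+\log\sin2\vartheta$ is strictly concave, has maximum $0$, and tends to $-\infty$ at the boundary of the square. So \eqref{eq:dixon} defines a smooth closed curve. The ratio $\tan\psi$ of the two radii varies along it.

Write $P=\cos^2\psi$, $Q=\sin^2\psi$ and $\varphi=2\vartheta$. Then $P+Q=1$ and $8PQ\sin^2\varphi=1$. The squares of the eight positions are
\[
u_1=Pe^{\ii\varphi},\qquad u_2=Pe^{-\ii\varphi},\qquad u_3=-Qe^{\ii\varphi},\qquad u_4=-Qe^{-\ii\varphi}.
\]
We have $|P+Qe^{-2\ii\varphi}|^2=1-4PQ\sin^2\varphi=1/2$. Hence the $u_l$ are nonzero and distinct, and there are no collisions. Moreover,
\begin{align*}
\frac{e^{\ii\varphi}}{u_1-u_2}&=\frac{e^{\ii\varphi}}{2\ii P\sin\varphi}=-4\ii Q\sin\varphi\;e^{\ii\varphi}=2Q(1-e^{2\ii\varphi}),\\
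\frac{e^{\ii\varphi}}{u_1-u_3}&=1,\\
\frac{e^{\ii\varphi}}{u_1-u_4}&=\frac1{P+Qe^{-2\ii\varphi}}=2(P+Qe^{2\ii\varphi}).
\end{align*}
The sum of these three numbers is $3$.

At the vortex $z=\cos\psi\,e^{\ii\vartheta}$, the contributions of the central vortex and of the vortex at $-z$ cancel. Therefore
\[
\overline V=-\frac1z+\frac2{2z}+\sum_{l=2}^4\frac{4z}{u_1-u_l}=12\,z\,e^{-\ii\varphi}=12\,\overline z .
\]
The configuration is invariant under $z\mapsto-z$ and $z\mapsto\overline z$. Multiplication by $\ii$ replaces $\psi$ with $\pi/2-\psi$, which preserves \eqref{eq:dixon}. Hence $V=12z$ at all eight positive vortices, and $V=0$ at the center by symmetry.

The parameters $(\psi,\vartheta)=(\pi/4,\pi/8)$ give the regular octagon, and $(\pi/8,\pi/4)$ give two aligned squares.
\end{proof}

In this example $m=2$ and $k=4=2m$. So the central vortex in Theorem \ref{thm:main} cannot be allowed to be negative. In the same way, Roberts' rhombi, with $m=k=2$, show that the hypothesis on $L_J$ cannot be dropped from Theorem \ref{thm:signed}.

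\section{Levels of a curve of solutions and their rules}\label{sec:rules}

From now on we assume that $L_J\ne0$ for every set $J$ of at least two vortices. This holds when the vorticities are positive. We also assume that $\mathcal X$ is infinite, and we look for a contradiction.

Being a locally closed algebraic set, $\mathcal X$ contains an irreducible curve. Let $\mathcal C$ be the normalization of its projective closure, a compact connected Riemann surface. The coordinates $z_j,w_j$ are meromorphic functions on $\mathcal C$ that satisfy \eqref{eq:ext}. No difference $z_j-z_l$ or $w_j-w_l$ with $j\neq l$ vanishes identically. Since $z$ determines $w$, some $z_j$ is not constant.

\subsection{Levels, rows and columns}

For $p\in\mathcal C$, let $v=v_p$ be the order of vanishing at $p$, with $v(0)=+\infty$. Put
\[
\kappa_p=-\min_j v(z_j),\qquad \kappa'_p=-\min_j v(w_j).
\]
Both numbers vanish for all but finitely many $p$.

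\begin{lemma}\label{lem:cluster}
If $j\neq l$ and $v(z_j-z_l)=\mu$, there is a vortex $i$ with $v(z_i-z_j)\ge\mu$ and $v(w_i)\le-\mu$. The same holds with $z$ and $w$ exchanged. Consequently,
\begin{equation}\label{eq:range}
-\kappa_p\le v(z_j-z_l)\le\kappa_p',\qquad -\kappa'_p\le v(w_j-w_l)\le\kappa_p .
\end{equation}
\end{lemma}

\begin{proof}
Let $J=\{i: v(z_i-z_j)\ge\mu\}$, a set containing $j$ and $l$. Apply \eqref{eq:weak} with $\xi_i=z_i-z_j$ for $i\in J$, and $\xi_i=0$ otherwise.

The pairs inside $J$ contribute $L_J$. A pair $i\in J$, $i'\notin J$ contributes a term vanishing at $p$, because $v(\xi_i)\ge\mu>v(z_i-z_{i'})$. The remaining pairs contribute nothing. Thus $\langle\xi,w\rangle$ takes the value $L_J\neq0$ at $p$. So $v(\xi_iw_i)\le0$ for some $i\in J$, and then $v(w_i)\le-\mu$.

This gives the upper bounds in \eqref{eq:range}. The lower bounds follow from the definition of $\kappa_p$ and $\kappa'_p$.
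\end{proof}

This lemma is a form of Yu's observation that an isolated, uncircled, fully stroked cluster has $L_J=0$; see \cite{Yu} and \cite[Section 5]{YZ}.

\begin{definition}
A \emph{level} is a pair $(p,\theta)$ with $p\in\mathcal C$, $\theta\in\mathbb Z+\frac12$ and $-\kappa_p<\theta<\kappa'_p$. At this level, two vortices $j,l$ are in the same \emph{row} if $v(z_j-z_l)>\theta$. They are in the same \emph{column} if $v(w_j-w_l)>-\theta$.
\end{definition}

The rows form a partition of the vortices, and so do the columns. By \eqref{eq:range}, $\kappa_p+\kappa_p'\ge0$, and this is the number of levels at $p$. The total number of levels is therefore
\[
D=d+d',\qquad\text{where}\quad d=\sum_{p}\kappa_p,\quad d'=\sum_p\kappa'_p .
\]

\subsection{The rules}

Rules I and II remain valid when $(z,\theta,\text{row})$ and $(w,-\theta,\text{column})$ are exchanged.

\medskip
\noindent\emph{Rule I.} For every row $R$, we have $v\bigl(\sum_{j\in R}\Gamma_jw_j\bigr)>-\theta$.

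\begin{proof}
Take $\xi$ in \eqref{eq:weak} to be the indicator of $R$. Only pairs in different rows contribute, and these satisfy $v(z_j-z_l)<\theta$.
\end{proof}

\noindent\emph{Rule II.} A row with at least two vortices contains a vortex $i$ with $v(w_i)<-\theta$.

\begin{proof}
Apply Lemma \ref{lem:cluster} to two vortices of the row. For them $\mu>\theta$.
\end{proof}

\noindent\emph{Rule III.} At every level,
\begin{equation}\label{eq:res}
\sum_{\text{rows }R}L_R+\sum_{\text{columns }C}L_C=L .
\end{equation}
Equivalently, $\sum_R\Gamma_R^2+\sum_C\Gamma_C^2=\Gamma^2+\sum_{j=1}^N\Gamma_j^2$.

\begin{proof}
Expand in a local coordinate at $p$. Write $z_j=Z_j+\zeta_j$, where $Z_j$ collects the terms of degree less than $\theta$. Write $w_j=W_j+\eta_j$, where $W_j$ collects the terms of degree less than $-\theta$. Then
\[
L=\langle z,w\rangle=\langle Z,W\rangle+\langle\zeta,w\rangle+\langle z,\eta\rangle-\langle\zeta,\eta\rangle .
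\]
The vector $Z$ is constant on each row. By Rule I, $\sum_{j\in R}\Gamma_jW_j=0$ for each row $R$. Hence $\langle Z,W\rangle=0$. The term $\langle\zeta,\eta\rangle$ vanishes at $p$, since $v(\zeta_j)>\theta$ and $v(\eta_j)>-\theta$.

The quotient $(\zeta_j-\zeta_l)/(z_j-z_l)$ equals $1$ if $j$ and $l$ are in the same row, and vanishes at $p$ otherwise. By \eqref{eq:weak}, $\langle\zeta,w\rangle$ takes the value $\sum_RL_R$ at $p$. In the same way, $\langle z,\eta\rangle$ takes the value $\sum_CL_C$. This proves \eqref{eq:res}. The second form follows from $2L_J=\Gamma_J^2-\sum_{j\in J}\Gamma_j^2$.
\end{proof}

\noindent\emph{Rule IV.} Any two distinct vortices are in the same row at exactly $d$ levels, and in the same column at exactly $d'$ levels. Moreover, $D>0$.

\begin{proof}
By \eqref{eq:range}, the vortices $j$ and $l$ share a row at exactly $v_p(z_j-z_l)+\kappa_p$ of the levels at $p$. Sum over $p$, and use that a meromorphic function has as many zeros as poles. The argument for columns is the same.

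If $D=0$, then by \eqref{eq:range} all differences of $z$-coordinates have the same order at every point. One of them is the nonzero constant $z_1-\omega z_1$. So none of them has a pole, and each $z_j=(z_j-\omega z_j)/(1-\omega)$, $j\le k$, is constant. This is impossible.
\end{proof}

Summing \eqref{eq:res} over the levels at one point $p$ gives Xue's relation
\[
\sum_{j<l}\Gamma_j\Gamma_l\,v\bigl((z_j-z_l)(w_j-w_l)\bigr)=0 .
\]

\section{Constraints for symmetric configurations}\label{sec:con}

In this section and the next, $j$ and $l$ index rings. At a level $(p,\theta)$, put
\[
A=\{j\le k: v(z_j)<\theta\},\qquad B=\{j\le k: v(w_j)<-\theta\}.
\]
Both sets are nonempty, because $-\kappa_p<\theta<\kappa'_p$.

The rings outside $A$, together with the central vortex, form a single row, which may be empty. We call it the \emph{central row}, and we call the other rows \emph{outer}. If $j\in A$, the $m$ vortices of ring $j$ lie in $m$ different outer rows. For $j\ne l$, write $j\sim_z l$ if some outer row meets both rings. We use the same terms for columns, with $B$ and $\sim_w$ in place of $A$ and $\sim_z$.

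\begin{proposition}\label{prop:local}
At every level, $A\cap B$ is empty or has at least two elements. If it is empty, every outer row and every outer column consists of a single vortex.
\end{proposition}

\begin{proof}
Let $j\in A\cap B$. The row of vortex $j$ is outer, and $v(w_j)<-\theta$. By Rule I, this row contains a second vortex whose $w$-coordinate has order less than $-\theta$. The ring of that vortex differs from $j$ and belongs to $A\cap B$.

If an outer row has two vortices, Rule II shows that it meets a ring of $A\cap B$. The same holds for outer columns.
\end{proof}

Write $\#\{\cdots\}$ for the number of levels at which a condition holds.

\begin{proposition}\label{prop:count}
For all distinct rings $j$ and $l$,
\begin{gather}
\#\{j\in A\}=d',\qquad \#\{j\notin A\}=d,\qquad \#\{j\in B\}=d,\qquad \#\{j\notin B\}=d',\label{eq:one}\\
\#\{j\sim_z l\}=m\,\#\{j\in A,\ l\notin A\},\qquad \#\{j\sim_w l\}=m\,\#\{j\in B,\ l\notin B\}.\label{eq:two}
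\end{gather}
The identities \eqref{eq:one} also hold when $k=1$.
\end{proposition}

\begin{proof}
We have $j\notin A$ exactly when two neighboring vortices of ring $j$ share a row. So \eqref{eq:one} follows from Rule IV.

Now consider the $m$ pairs formed by vortex $j$ and a vortex of ring $l$. At a given level, all of them share a row if $j,l\notin A$. Exactly one of them does if $j\sim_z l$, and none does otherwise. By Rule IV,
\[
md=m\,\#\{j,l\notin A\}+\#\{j\sim_zl\}.
\]
By \eqref{eq:one}, $\#\{j,l\notin A\}=d-\#\{j\in A,\ l\notin A\}$. This proves the first identity in \eqref{eq:two}. The second is proved in the same way.
\end{proof}

For positive vorticities, put
\[
T=m(\Gamma_1+\dots+\Gamma_k),\qquad \gamma_j=\frac{m\Gamma_j}{T},\qquad \nu=\frac{\Gamma_0}{T}\ge0,\qquad \sigma=\sum_{j=1}^k\gamma_j^2 .
\]
Thus $\sum_{j=1}^k\gamma_j=1$. At each level, put
\[
\alpha=\sum_{j\in A}\gamma_j,\qquad \beta=\sum_{j\in B}\gamma_j .
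\]

\begin{proposition}\label{prop:mass}
Let the vorticities be positive. At every level with $\alpha+\beta\ge1$,
\begin{equation}\label{eq:F}
F(\alpha,\beta):=m(1-\alpha)^2+\alpha^2+m(1-\beta)^2+\beta^2-m\ \ge\ \sigma .
\end{equation}
Consequently, at every level,
\begin{equation}\label{eq:t}
\alpha+\beta<\frac{2m}{2m-1}.
\end{equation}
\end{proposition}

\begin{proof}
The central row has vorticity $T(1-\alpha+\nu)$. The outer rows have total vorticity $T\alpha$. Each of them contains at most one vortex from each ring of $A$, and so has vorticity at most $T\alpha/m$. Hence
\[
\sum_R\Gamma_R^2\le T^2\Bigl((1-\alpha+\nu)^2+\frac{\alpha^2}m\Bigr),
\]
and the same bound holds for the columns with $\beta$ in place of $\alpha$. By Rule III,
\[
(1-\alpha+\nu)^2+(1-\beta+\nu)^2+\frac{\alpha^2+\beta^2}{m}\ \ge\ (1+\nu)^2+\nu^2+\frac\sigma m .
\]
This rearranges to $F(\alpha,\beta)\ge\sigma+2m\nu(\alpha+\beta-1)$, which gives \eqref{eq:F}.

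For \eqref{eq:t}, we may assume that $\tau=\alpha+\beta-1\ge0$. The point $(\alpha,\beta)$ lies on the segment from $(\tau,1)$ to $(1,\tau)$. Since $F$ is convex and symmetric,
\[
0<F(\alpha,\beta)\le F(\tau,1)=(m+1)\tau^2-2m\tau+1 .
\]
The last expression is convex in $\tau$. It equals $(2-m)/(2m-1)^2\le0$ at $\tau=1/(2m-1)$, and $2-m\le0$ at $\tau=1$. As $\tau\le1$, it follows that $\tau<1/(2m-1)$.
\end{proof}

\section{Proofs of the main results}\label{sec:proof}

By Lemma \ref{lem:reduce}, it suffices in each case to contradict the assumption that $\mathcal X$ is infinite.

\begin{proof}[Proof of Theorem \ref{thm:signed}]
Fix a ring $l$, and put $c_j=\#\{j\in A,\ l\notin A\}$ for $j\ne l$. Proposition \ref{prop:count} gives
\[
mc_j=\#\{j\sim_zl\}\le\#\{j,l\in A\}=d'-c_j .
\]
Hence $c_j\le d'/(m+1)$. Since $A$ is never empty,
\[
d=\#\{l\notin A\}\le\sum_{j\ne l}c_j\le\frac{k-1}{m+1}\,d' .
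\]
Using columns, we obtain the same inequality with $d$ and $d'$ exchanged. Adding the two gives $(m+1)D\le(k-1)D$. As $D>0$, we get $k\ge m+2$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Part 1: $k\le2m$.} At each level, let $a$ and $b$ be the cardinalities of $A$ and $B$, and put
\[
X=\sum_{(j,l):\ j\sim_zl}\gamma_l,\qquad Y=\sum_{(j,l):\ j\sim_wl}\gamma_l .
\]
These sums run over ordered pairs of distinct rings. Define
\[
\Psi=ma(1-\alpha)-X+mb(1-\beta)-Y+\tfrac12(a+b-k).
\]
Multiply \eqref{eq:two} by $\gamma_l$ and sum over $j\ne l$. This shows that $ma(1-\alpha)-X$ and $mb(1-\beta)-Y$ each have sum zero over all levels. By \eqref{eq:one}, so does $a+b-k$. Hence the sum of $\Psi$ over the $D>0$ levels is zero. We reach a contradiction by showing that $\Psi>0$ at every level. Write $t=\alpha+\beta$.

\smallskip
\emph{Case I: $A\cap B=\emptyset$.} Then $t\le1$, and $X=Y=0$ by Proposition \ref{prop:local}. Since $a,b\ge1$ and $k\le 2m$,
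\[
\Psi\ge m(2-t)+1-\frac k2\ge1 .
\]

\smallskip
\emph{Case II: $A\cap B\ne\emptyset$.} By Proposition \ref{prop:local}, $2\le a,b\le k$. Also $X\le(a-1)\alpha$ and $Y\le(b-1)\beta$. Hence $\Psi\ge\Psi_0(a,b)$, where
\[
\Psi_0(a,b)=ma(1-\alpha)-(a-1)\alpha+mb(1-\beta)-(b-1)\beta+\tfrac12(a+b-k).
\]
For fixed $\alpha$ and $\beta$, the function $\Psi_0$ is affine in $(a,b)$. So it is enough to check the corners of the square $[2,k]^2$. By \eqref{eq:t} and $m\ge2$,
\[
(2m+1)t<2m+2+\frac2{2m-1}<2m+3,\qquad (m+1)t<2m .
\]
Together with $k\le2m$, these inequalities give
\begin{align*}
\Psi_0(2,2)&=4m+2-\frac k2-(2m+1)t\ \ge\ 3m+2-(2m+1)t\ >\ 0,\\
\Psi_0(k,k)&=k\bigl(2m-(m+1)t\bigr)+t+\frac k2\ >\ 0 .
\end{align*}
For the corner $(2,k)$, use $k(1-\beta)\ge2(1-\beta)$ and $(k-1)\beta\le\beta+k-2$:
\begin{align*}
\Psi_0(2,k)&=2m(1-\alpha)-\alpha+mk(1-\beta)-(k-1)\beta+1\\
&\ge 4m+3-k-(2m+1)t\\
&\ge 2m+3-(2m+1)t\ >\ 0 .
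\end{align*}
The corner $(k,2)$ is symmetric to this one. This proves Part 1.

\medskip
\emph{Part 2: $\gamma_j\ge g:=1/(4m-1)$ for every ring $j$.} Note that
\[
g\le\frac17,\qquad 4mg=1+g,\qquad \sigma\ge g\sum_{j=1}^k\gamma_j=g .
\]
By \eqref{eq:one}, the quantity $\alpha+\beta-1$ has sum zero over all levels. Choose a level at which $\alpha+\beta\ge1$.

Suppose first that $A\cap B=\emptyset$. Then every ring lies in $A\cup B$. By Proposition \ref{prop:local}, all outer rows and outer columns are single vortices. Only the central vortex can lie in both the central row and the central column. So no two vortices share both a row and a column. Furthermore, a vortex on a ring of $A$ and a vortex on a ring of $B$ share neither. The left side of \eqref{eq:res} therefore counts each product of two vorticities at most once, and omits at least one. It is less than $L$, which contradicts Rule III.

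Thus $A\cap B$ has at least two elements, and $(\alpha,\beta)$ lies in the polygon
\[
2g\le\alpha\le1,\qquad 2g\le\beta\le1,\qquad \alpha+\beta\ge1 .
\]
Up to exchanging the coordinates, its vertices are $(1,1)$, $(2g,1)$ and $(2g,1-2g)$. Using $4mg=1+g$, we find
\[
F(1,1)=2-m,\qquad F(2g,1)=5g^2,\qquad F(2g,1-2g)=10g^2-3g .
\]
All three values are less than $g$. By convexity, $F(\alpha,\beta)<g\le\sigma$. This contradicts \eqref{eq:F} and completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} A. Albouy, V. Kaloshin, Finiteness of central configurations of five bodies in the plane, \emph{Ann. of Math.} 176 (2012), 535--588.

\bibitem{Aref} H. Aref, P. K. Newton, M. A. Stremler, T. Tokieda, D. L. Vainchtein, Vortex crystals, \emph{Adv. Appl. Mech.} 39 (2003), 1--79.

\bibitem{AvB} H. Aref, M. van Buren, Vortex triple rings, \emph{Phys. Fluids} 17 (2005), 057104.

\bibitem{CLP} M. Celli, E. A. Lacomba, E. P\'erez-Chavela, On polygonal relative equilibria in the $N$-vortex problem, arXiv:0811.1785.

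\bibitem{Dixon} A. C. Dixon, On certain deformable frameworks, \emph{Messenger of Math.} 29 (1899), 1--21.

\bibitem{HM} M. Hampton, R. Moeckel, Finiteness of stationary configurations of the four-vortex problem, \emph{Trans. Amer. Math. Soc.} 361 (2009), 1317--1332.

\bibitem{Hart} H. Hart, On certain conversions of motion, \emph{Messenger of Math.} 4 (1875), 82--88.

\bibitem{LL} K. Liu, Y. Liu, Generic finiteness of planar central configurations in the Newtonian $N$-body problem, arXiv:2612.21783.

\bibitem{ON87} K. A. O'Neil, Stationary configurations of point vortices, \emph{Trans. Amer. Math. Soc.} 302 (1987), 383--425.

\bibitem{ON07} K. A. O'Neil, Relative equilibrium and collapse configurations of heterogeneous vortex triple rings, \emph{Physica D} 236 (2007), 123--130.

\bibitem{Rob99} G. E. Roberts, A continuum of relative equilibria in the five-body problem, \emph{Physica D} 127 (1999), 141--145.

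\bibitem{Rob18} G. E. Roberts, Morse theory and relative equilibria in the planar $n$-vortex problem, \emph{Arch. Ration. Mech. Anal.} 228 (2018), 209--236.

\bibitem{Six} Finiteness of central configurations of six bodies in the plane for all positive masses, arXiv:2612.44272.

\bibitem{Smale} S. Smale, Mathematical problems for the next century, \emph{Math. Intelligencer} 20 (1998), no. 2, 7--15.

\bibitem{Xue} J. Xue, Generic finiteness of rotating relative equilibria in the planar $N$-vortex problem, arXiv:2611.19478.

\bibitem{Yu} X. Yu, Finiteness of stationary configurations of the planar four-vortex problem, arXiv:2103.06037.

\bibitem{YZ} X. Yu, S. Zhu, On finiteness of stationary configurations of the planar five-vortex problem, arXiv:2103.11975.

\end{thebibliography}

\end{document}
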